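\documentclass[12pt,DIV=14,headings=small]{scrartcl}

\usepackage{enumerate,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dconv}{\overset{\mathcal{D}}{\longrightarrow}}
\newcommand{\mult}[1]{\overline{#1}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of the Durieu--Tusche Empirical Process Central Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent{\sffamily\bfseries Abstract}
Consider a stationary sequence of random vectors in $\R^d$. Durieu and Tusche showed that its empirical process has a continuous Gaussian limit as soon as a central limit theorem and one moment bound hold on a space of functions which approximates the indicators of rectangles. We give a short proof of their theorem under the original hypotheses.

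The main observation is that the one-sided errors of a bracketing approximation obey a recursion which is uniform in the sample size. Summing it replaces the truncated chaining argument of the earlier proofs, and the continuity of the limit needs no further estimate. The proof also bounds the moments of the Kolmogorov--Smirnov statistic.
\end{abstract}

\section{Introduction}

This note deals with empirical processes of data whose dependence is controlled only through regular observables. Let $(X_i)_{i\ge0}$ be a stationary $\R^d$-valued process with marginal law $\mu$ and distribution function $F$. Put $T:=[-\infty,\infty]^d$, and for $t\in T$ let $\1_t$ be the indicator function of $\{x\in\R^d:x\le t\}$.\footnote{The relations $\le$, $<$ and the minimum $\wedge$ of vectors are taken in each coordinate. We abbreviate $\mult{k}:=(k,\ldots,k)$, $y_+:=\max\{y,0\}$ and $\mu f:=\int f\,d\mu$.} The empirical process $U_n$ is defined by
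\[
 U_n(t):=Z_n\1_t,\qquad\text{where}\quad Z_nf:=\frac1{\sqrt n}\sum_{i=1}^n\bigl(f(X_i)-\mu f\bigr).
\]
It is a random element of the Skorokhod space $\D(T)$ of Neuhaus \cite{Neu71} and Straf \cite{Str72}.

For independent real data, the weak convergence of $U_n$ is Donsker's theorem \cite{Don52}. Versions under mixing and related conditions are due to Billingsley \cite{Bil68}, Andrews and Pollard \cite{AndPol94}, Doukhan, Massart and Rio \cite{DouMasRio95}, Dedecker and Prieur \cite{DedPri07} and, recently, Dedecker, Kroll, Merlev\`ede and Wendler \cite{DKMW26}, to name a few.

For many dynamical systems and Markov chains one understands $Z_nf$ when $f$ is regular, but not when $f$ is an indicator. Dehling, Durieu and Voln\'y \cite{DehDurVol09} proved an empirical central limit theorem (CLT) for $d=1$ from assumptions on Lipschitz functions alone, and Dehling and Durieu \cite{DehDur11} treated H\"older functions in any dimension. Durieu and Tusche \cite{DurTus14} obtained the general statement, Theorem~\ref{the:main} below. Dehling, Durieu and Tusche then carried the method over to classes of functions \cite{DDT14a} and to sequential processes \cite{DDT14b}.

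The proofs in \cite{DehDurVol09,DehDur11,DurTus14} follow one plan. The process $U_n$ is approximated by a step process. In each cell, a chain of regular functions is run towards $\1_t$ and stopped at a depth that depends on $n$ and on the required accuracy. Each link gets a threshold and a tail estimate, the remainder at the end of the chain is bounded separately, and the resulting double sum is analysed as $n\to\infty$. A second argument then shows that the limit is continuous.

Our aim is a simpler proof. We enclose $\1_t$ between a lower and an upper regular function at resolution $1/m$, and measure the error of each \emph{in one direction only}. Such an error $e_m$ is at most a constant times $\sqrt n/m$, for the trivial reason that the empirical measure is positive. The moment bound controls $e_m-e_{2m}$ in the range where this trivial bound is useless. Together they give, for some $\theta>0$,
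\[
 e_m\le e_{2m}+Cm^{-\theta}\qquad\text{for all $m$ and all $n$},
\]
and hence $e_m\le C'm^{-\theta}$. This geometric series is all that remains of the chaining: there is no stopping depth, no remainder term and no system of thresholds. Moreover, our approximating processes have continuous paths, so that the limit is constructed in the space of continuous functions from the start.

Several ingredients are borrowed. The idea of approximating $U_n$ by finite-dimensional processes and getting the limit from the completeness of a space of laws is from \cite{DehDurVol09}, and the quantile grid is that of \cite{DehDur11,DurTus14}. Brackets of regular functions with controlled norm were introduced in \cite{DDT14a}, adapting Ossiander \cite{Oss87}. The positivity bound is standard in bracketing; in \cite{DehDurVol09,DehDur11,DurTus14} it is used at the last link only. Bounding a maximum by a sum of moments and adding over dyadic scales is classical; see \cite{AndPol94,DedPri07,DedMerPen13} for dependent data. What we add is the one-sided recursion, and its combination with continuous interpolation of the brackets.

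\section{Conditions and Statement of the Results}

\subsection{Conditions}

We recall the three conditions of \cite{DurTus14}. Throughout, $\G$ is a vector space of measurable real functions on $\R^d$ which contains the constants, and $\|\cdot\|_\G$ is a seminorm on it. We write $\|Y\|_q$ for the $L^q$-norm of a random variable $Y$, and $|u|_T:=\sup_{t\in T}|u(t)|$.

\subsubsection{Central Limit Theorem}

The first condition is that each bounded $f\in\G$ admits a number $\sigma_f^2\in[0,\infty)$ with
\begin{equation}\label{con:clt}
 Z_nf\dconv N(0,\sigma_f^2).
\end{equation}

\subsubsection{Moment Bound}

The second condition involves reals $K>0$ and $r\ge1$, an integer $p\ge1$ and nondecreasing functions $\Phi_1,\ldots,\Phi_p:[0,\infty)\to[0,\infty)$. It asks that
\begin{equation}\label{con:moment}
 \E|Z_nf|^{2p}\le K\sum_{i=1}^p n^{i-p}\,\|f(X_0)-\mu f\|_r^i\;\Phi_i\bigl(\|f-\mu f\|_\G\bigr)
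\end{equation}
whenever $n\ge1$, $f\in\G$ and $\|f\|_\infty\le1$.

\subsubsection{Approximation of Indicators}

Let $F_1,\ldots,F_d$ be the marginals of $F$, with $F_i(-\infty)=0$ and $F_i(\infty)=1$. For $\delta\in(0,\infty]$ put $w_{F_i}(\delta):=\sup\{|F_i(s)-F_i(s')|:s,s'\in\R,\ |s-s'|\le\delta\}$.

\begin{definition}\label{def:control}
A \emph{$\G$-$F$-control} is a nondecreasing function $\Psi:[0,\infty)\to[0,\infty)$ with the following property. To any $a<b$ in $T$ there corresponds some $\phi_{(a,b)}\in\G$ with
\[
 \1_a\le\phi_{(a,b)}\le\1_b
 \qquad\text{and}\qquad
 \|\phi_{(a,b)}\|_\G\le\Psi\Bigl(\frac1{\min_i w_{F_i}(b_i-a_i)}\Bigr).
\]
\end{definition}

\subsection{Main Theorems}

\begin{theorem}[Durieu and Tusche {\cite[Theorem 1]{DurTus14}}]\label{the:main}
Suppose that $F$ is continuous and that:
\begin{enumerate}[(i)]
\item The CLT \eqref{con:clt} holds for all bounded $f\in\G$.
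\item There exists a $\G$-$F$-control $\Psi$.
\item The bound \eqref{con:moment} holds with $p>rd$, and for each $i=1,\ldots,p$ there is an exponent $\gamma_i$ with
\begin{equation}\label{con:gamma}
 0\le\gamma_i<\frac ir+2(p-i)-d
 \qquad\text{and}\qquad
 \Phi_i(2\Psi(z))=\mathcal O(z^{\gamma_i})\ \text{ as }z\to\infty.
\end{equation}
\end{enumerate}
Then $U_n$ converges in distribution in $\D(T)$ to a centered Gaussian process $W$ whose paths are almost surely continuous.
\end{theorem}

We derive it from the following inequality, which does not use the CLT.

\begin{theorem}\label{the:approx}
Suppose that $F$ is continuous and that (ii) and (iii) hold. Define $\theta>0$ by
\begin{equation}\label{eq:theta}
 4p\theta:=\min_{1\le i\le p}\Bigl(\frac ir+2(p-i)-d-\gamma_i\Bigr).
\end{equation}
For each integer $m\ge1$ there are finitely many bounded functions $g_{m,j}\in\G$ and continuous functions $\lambda_{m,j}:T\to\R$ such that $V_{n,m}(t):=\sum_j\lambda_{m,j}(t)Z_ng_{m,j}$ satisfies
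\begin{equation}\label{eq:approx}
 \bigl\|\,|U_n-V_{n,m}|_T\bigr\|_{2p}\le Cm^{-\theta}\Bigl(1+\frac m{\sqrt n}\Bigr)\qquad\text{for all }n\ge1,
\end{equation}
where $C$ depends neither on $m$ nor on $n$.
\end{theorem}

Section~\ref{sec:appl} records some consequences. Both theorems are proved in Section~\ref{sec:proof}.

\section{Applications}\label{sec:appl}

The results of \cite{DurTus14} on multiple mixing processes and on causal functions of i.i.d.\ sequences are obtained by checking the hypotheses of Theorem~\ref{the:main}, and we do not repeat these verifications. In each of those cases, inequality \eqref{eq:approx} adds the following.

\begin{corollary}
Under the hypotheses of Theorem~\ref{the:main}, $\sup_n\E|U_n|_T^{2p}<\infty$, and $\E|U_n|_T^q\to\E|W|_T^q$ for $0<q<2p$.
\end{corollary}

\begin{proof}
Take $m=1$ in \eqref{eq:approx}. By \eqref{con:moment}, each of the finitely many sequences $(Z_ng_{1,j})_n$ is bounded in $L^{2p}$, which gives the first claim. The second follows by uniform integrability, because $|\cdot|_T$ is continuous on $\D(T)$.
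\end{proof}

\section{Proof of Theorem \ref{the:main} and Theorem \ref{the:approx}}\label{sec:proof}

The space $\D(T)$ is complete and separable for the Skorokhod metric $d_0$, and $d_0(u,v)\le|u-v|_T$; see \cite{Neu71,Str72}. It contains the separable Banach space $\mathcal C(T)$ of continuous functions. We also use a textbook fact \cite[Theorem 11.3.3 and Corollary 11.5.5]{Dud02}.

\begin{proposition}\label{pro:bl}
For random elements $Y,Y'$ of a complete separable metric space $S$, put
\[
 \beta_S(Y,Y'):=\sup\bigl\{|\E H(Y)-\E H(Y')|\;:\;H:S\to\R,\ \|H\|_\infty+\operatorname{Lip}(H)\le1\bigr\}.
\]
This defines a complete metric on the set of laws on $S$, and it metrizes weak convergence.
\end{proposition}

Below, $C$ denotes constants that do not depend on $m$, $n$, $j$ or $t$. All processes are right-continuous, so their suprema over $T$ can be taken over the points with rational or infinite coordinates and are measurable. Each $F_i$ is continuous, being a uniform limit of sections of $F$. Hence $F_i(x_i)$ is uniformly distributed on $[0,1]$ under $\mu$.

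For $m\ge1$ and $j\in\{0,\ldots,m\}^d$, define
\[
 \lambda_{m,j}(t):=\prod_{i=1}^d\bigl(1-|mF_i(t_i)-j_i|\bigr)_+,
 \qquad T_{m,j}:=\{t\in T:\lambda_{m,j}(t)>0\}.
\]
These tent functions are continuous on $T$, and $\sum_j\lambda_{m,j}=1$. We first attach a bracket to each cell $T_{m,j}$.

\begin{lemma}\label{lem:brackets}
There are functions $g^-_{m,j},g^+_{m,j}\in\G$ with values in $[0,2]$ such that $g^-_{m,j}\le\1_t\le g^+_{m,j}$ for all $t\in T_{m,j}$, and
\[
 \mu(g^+_{m,j}-g^-_{m,j})\le\frac{6d}m,
 \qquad
 \|g^\pm_{m,j}\|_\G\le2\Psi(m)+\|1\|_\G.
\]
\end{lemma}

\begin{proof}
For $k\in\Z^d$, let $I_k$ be the indicator of $\{x\in\R^d:mF_i(x_i)\le k_i\text{ for all }i\}$. For each $k\le\mult m$ there is $\phi_k\in\G$ with
\[
 I_{k-\mult1}\le\phi_k\le I_k,\qquad\|\phi_k\|_\G\le\Psi(m).
\]
Indeed, if some $k_i\le0$, take $\phi_k=0$. Otherwise take $\phi_k=\phi_{(a,b)}$, where $a_i$ and $b_i$ are the largest points of $[-\infty,\infty]$ at which $F_i$ equals $(k_i-1)/m$ and $k_i/m$ respectively. Then $a<b$, $\1_a=I_{k-\mult1}$, $\1_b=I_k$ and $w_{F_i}(b_i-a_i)\ge1/m$, as required. Now set
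\[
 g^-_{m,j}:=\phi_{j-\mult1},\qquad
 g^+_{m,j}:=\phi_{(j+\mult2)\wedge\mult m}+1-\phi_{\mult{m-1}}.
\]
The bounds on the values and on the seminorms are immediate. If $t\in T_{m,j}$, then $j_i-1<mF_i(t_i)<j_i+1$ for all $i$, so
\[
 g^-_{m,j}\le I_{j-\mult1}\le\1_t\le I_{j+\mult1}\le I_{j+\mult1}\,I_{\mult{m-1}}+1-I_{\mult{m-1}}\le g^+_{m,j}.
\]
Finally, $\mu(g^+_{m,j}-g^-_{m,j})\le\mu(I_{j+\mult2}-I_{j-\mult2})+\mu(1-I_{\mult{m-2}})\le 4d/m+2d/m$.
\end{proof}

The brackets yield two processes with continuous paths,
\[
 V^\pm_{n,m}(t):=\sum_j\lambda_{m,j}(t)\,Z_ng^\pm_{m,j}.
\]
The moment bound is used only once, to compare them at equal or consecutive scales.

\begin{lemma}\label{lem:step}
For all $m,n\ge1$, $m'\in\{m,2m\}$ and $\sigma,\tau\in\{+,-\}$,
\[
 \bigl\|\,|V^\sigma_{n,m}-V^\tau_{n,m'}|_T\bigr\|_{2p}\le Cm^{-2\theta}\Bigl(1+\frac m{\sqrt n}\Bigr).
\]
\end{lemma}

\begin{proof}
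Let $\mathcal A$ be the set of functions $f=\frac14(g^\sigma_{m,j}-g^\tau_{m',j'})$ for which $T_{m,j}$ meets $T_{m',j'}$. For such a pair, $|j'_i-j_im'/m|<3$ for all $i$, so $\mathcal A$ has at most $5^d(m+1)^d$ elements. For every $t$, the difference $V^\sigma_{n,m}(t)-V^\tau_{n,m'}(t)$ is a convex combination of the variables $4Z_nf$, $f\in\mathcal A$, with weights $\lambda_{m,j}(t)\lambda_{m',j'}(t)$. Hence
\begin{equation}\label{eq:max}
 \E|V^\sigma_{n,m}-V^\tau_{n,m'}|_T^{2p}\le\sum_{f\in\mathcal A}\E|4Z_nf|^{2p}\le Cm^d\max_{f\in\mathcal A}\E|Z_nf|^{2p}.
\end{equation}

Let $f\in\mathcal A$. Then $|f|\le\frac12$. Since the two brackets contain a common $\1_t$, we also have $\mu|f|\le3d/m$, and so $\|f(X_0)-\mu f\|_r\le2(3d/m)^{1/r}$. By Lemma~\ref{lem:brackets},
\[
 \|f-\mu f\|_\G\le\Psi(2m)+\|1\|_\G\le\max\{2\Psi(2m),\,2\|1\|_\G\}.
\]
As $\Phi_i$ is nondecreasing and $\gamma_i\ge0$, condition \eqref{con:gamma} gives $\Phi_i(\|f-\mu f\|_\G)\le Cm^{\gamma_i}$. Therefore, by \eqref{con:moment} and \eqref{eq:theta},
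\[
 m^d\,\E|Z_nf|^{2p}
 \le C\sum_{i=1}^pn^{i-p}m^{d+\gamma_i-i/r}
 \le Cm^{-4p\theta}\sum_{i=1}^p\Bigl(\frac m{\sqrt n}\Bigr)^{2(p-i)}.
\]
The last sum is at most $p(1+m/\sqrt n)^{2p}$. Insert this in \eqref{eq:max} and take the $2p$-th root.
\end{proof}

We come to the main step. Consider the one-sided errors
\[
 R^+_{n,m}:=\sup_{t\in T}\bigl(U_n(t)-V^+_{n,m}(t)\bigr)_+,
 \qquad
 R^-_{n,m}:=\sup_{t\in T}\bigl(V^-_{n,m}(t)-U_n(t)\bigr)_+.
\]

\begin{lemma}\label{lem:onesided}
For all $m,n\ge1$, we have $\|R^\pm_{n,m}\|_{2p}\le Cm^{-\theta}$.
\end{lemma}

\begin{proof}
Fix $n$ and the sign, and write $e_m:=\|R^\pm_{n,m}\|_{2p}$. For $t\in T_{m,j}$, the function $f=\pm(\1_t-g^\pm_{m,j})$ is nonpositive, so $Z_nf\le\sqrt n\,\mu|f|\le6d\sqrt n/m$. Averaging with the weights $\lambda_{m,j}(t)$, we get
\begin{equation}\label{eq:trivial}
 e_m\le6d\,\frac{\sqrt n}m.
\end{equation}
On the other hand, $R^\pm_{n,m}\le R^\pm_{n,2m}+|V^\pm_{n,m}-V^\pm_{n,2m}|_T$, so Lemma~\ref{lem:step} gives
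\begin{equation}\label{eq:triangle}
 e_m-e_{2m}\le Cm^{-2\theta}\Bigl(1+\frac m{\sqrt n}\Bigr).
\end{equation}
Use \eqref{eq:trivial} and $e_{2m}\ge0$ if $m/\sqrt n\ge m^\theta$, and use \eqref{eq:triangle} otherwise. In both cases,
\[
 e_m-e_{2m}\le Cm^{-\theta}.
\]
Add these inequalities for $m,2m,4m,\ldots$ Since $e_{2^km}\to0$ as $k\to\infty$ by \eqref{eq:trivial}, we obtain $e_m\le Cm^{-\theta}/(1-2^{-\theta})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:approx}]
Take $g_{m,j}:=g^-_{m,j}$, so that $V_{n,m}=V^-_{n,m}$. By definition, $V^-_{n,m}-R^-_{n,m}\le U_n\le V^+_{n,m}+R^+_{n,m}$. Hence
\[
 |U_n-V_{n,m}|_T\le R^-_{n,m}+R^+_{n,m}+|V^+_{n,m}-V^-_{n,m}|_T,
\]
and \eqref{eq:approx} follows from Lemmas \ref{lem:step} and \ref{lem:onesided}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:main}]
Fix $m$. By (i), every linear combination of the coordinates of $(Z_ng_{m,j})_j$ has a centered normal limit law. These vectors are thus tight and, by the Cram\'er--Wold device, converge in distribution to a centered Gaussian vector $(\xi_{m,j})_j$. Consequently
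\[
 V_{n,m}\dconv W_m:=\sum_j\xi_{m,j}\lambda_{m,j}\qquad\text{in }\mathcal C(T),\text{ as }n\to\infty.
\]
By \eqref{eq:approx}, for all $m,l\ge1$,
\[
 \beta_{\mathcal C(T)}(W_m,W_l)\le\limsup_{n\to\infty}\E|V_{n,m}-V_{n,l}|_T\le C(m^{-\theta}+l^{-\theta}).
\]
By Proposition~\ref{pro:bl}, $W_m$ converges in distribution to a random element $W$ of $\mathcal C(T)$. This process is centered Gaussian, since its finite-dimensional laws are limits of centered Gaussian laws. As $d_0$ is dominated by the uniform distance, both convergences also hold in $\D(T)$, and \eqref{eq:approx} gives
\[
 \limsup_{n\to\infty}\beta_{\D(T)}(U_n,W)\le Cm^{-\theta}+\beta_{\D(T)}(W_m,W).
\]
The right-hand side tends to $0$ as $m\to\infty$. Thus $U_n\dconv W$ in $\D(T)$.
\end{proof}

\begin{remark}
The term $1-\phi_{\mult{m-1}}$ in the upper bracket takes care of the points $t$ with some $F_i(t_i)$ close to $1$. It is there because Definition~\ref{def:control} provides no function with $a_i=b_i=\infty$, and $\G$ is not assumed to be closed under products or maxima.
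\end{remark}

\end{document}
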